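\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\wb}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dm}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
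\newtheorem{theoremA}{\bf Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\title[Sharp conditions in the Szeg\H{o} Limit Theorem]
{Sharp Conditions in the Szeg\H{o} Limit Theorem for Truncated Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Szeg\H{o} Limit Theorem on the model spaces of an increasing
sequence of finite Blaschke products $B_N$. For a bounded real symbol, we show
that it holds if and only if the mean oscillation of the symbol, averaged against
$N^{-1}|B_N'|^2\dm A$, tends to zero. This criterion comes from a two-sided error
bound with best constants, and it extends to uniformly integrable symbols. We
determine all bounded complex symbols for which the theorem holds along every
sequence, and all sequences along which it holds for every bounded symbol. We also
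find the exact class of bounded symbols for the weighted version due to Strouse,
Timotin and Zarrabi.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disk $\D$, viewed as a subspace of
$L^2(\T)$, where $\T$ is the unit circle. A function $\varphi\in L^\infty(\T)$
determines a Toeplitz operator $T(\varphi)$ on $H^2$, with finite sections
$T_N(\varphi)=\{\wh\varphi(j-k)\}_{j,k=0}^{N-1}$. These matrices make sense for
any integrable $\varphi$, and when $\varphi$ is real their eigenvalues are
asymptotically distributed like the values of $\varphi$. The following form of this
classical fact is due to Tyrtyshnikov and Zamarashkin \cite{TZ}.

\begin{theoremA}[Szeg\H{o} Limit Theorem]\label{thm:classic}
If $\varphi\in L^1(\T)$ is real-valued and $f\in C(\R)$ has compact support, then
$$
\lim_{N\to\infty}\frac1N\Tr f(T_N(\varphi))=\int_\T f(\varphi(\zeta))\dm\zeta .
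$$
\end{theoremA}

Given a finite Blaschke product $B$, the \emph{truncated Toeplitz operator}
$T_B(\varphi)$ acts on the model space $K_B=H^2\ominus BH^2$ and is defined by
$(T_B(\varphi)g,h)=\int_\T\varphi g\wb h\dm\zeta$. The choice $B=z^N$ gives
$T_N(\varphi)$. One may therefore ask what remains of Theorem \ref{thm:classic}
when $z^N$ is replaced by the Blaschke product $B_N$ formed from the first $N$ terms
of a sequence in $\D$.

Barusseau \cite{Bar} treated powers of a fixed Blaschke product $B$, with symbols
that are functions of $B$. B\"ottcher \cite{Bot} proved a strong limit theorem for
determinants, for arbitrary sequences and symbols in the intersection of the Wiener
and Krein algebras. Strouse, Timotin and Zarrabi \cite{STZ} obtained a weighted
trace formula for continuous symbols and non-Blaschke sequences. The work closest
to ours is that of Miheisi and O'Loughlin \cite{MO}. They proved an unweighted trace
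formula for arbitrary sequences, assuming that the symbol is bounded and can be
suitably approximated by continuous functions. They also found the sequences for
which the weighted formula holds for all continuous symbols. We do three things:
\begin{enumerate}[topsep=0pt, itemsep=3pt]
\item
We replace the approximation hypothesis of \cite{MO} by a weaker condition, which
for real symbols is necessary and sufficient, and we estimate the error (Theorems
\ref{thm:real}, \ref{thm:error} and \ref{thm:complex});
\item
We characterize the bounded symbols for which the unweighted formula holds along
every sequence, and the sequences along which it holds for every bounded symbol
(Theorems \ref{thm:symbols} and \ref{thm:sequences});
\item
We characterize the bounded symbols to which the theorem of Strouse, Timotin and
Zarrabi extends (Theorem \ref{thm:weighted}).
\end{enumerate}
The arguments in \cite{MO,STZ} compare $T_{B_N}(\varphi)$ with functions of Clark
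unitary operators. Ours rest mainly on area integrals over the disk.

\subsection{Notation}
\begin{enumerate}[label=\arabic*.]
\item
We write $m$ for Lebesgue measure on $\T$ and $A$ for area measure on $\D$, both
of total mass one, and abbreviate $\dm m(\zeta)$ to $\dm\zeta$. The M\"obius
invariant measure is $\dm\tau(z)=(1-|z|^2)^{-2}\dm A(z)$.
\item
For $w\in\D$, put $b_w(z)=(w-z)/(1-\wb wz)$ and $p_w(\zeta)=(1-|w|^2)/|\zeta-w|^2$.
The Poisson integral of $\varphi$ is $\wt\varphi(w)=\int_\T\varphi p_w\dm\zeta$.
\item
The orthogonal projections of $L^2(\T)$ onto $H^2$, $(H^2)^\perp$ and $K_B$ are
$P_+$, $P_-$ and $P_B$. Multiplication by $\varphi$ is $M_\varphi$.
\item
The trace class is $\bS_1$ and the Hilbert--Schmidt class is $\bS_2$.
\item
For $\varphi\in L^\infty(\T)$, let $\conv\calR(\varphi)$ be the convex hull of its
essential range. We call $f$ \emph{admissible} for $\varphi$ if $f$ is analytic near
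$\conv\calR(\varphi)$, or if $\varphi$ is real and $f$ is continuous on
$\conv\calR(\varphi)$.
\item
Positive constants are written $c$ or $C$ and may vary between formulas.
\end{enumerate}

\section{Main results}

Fix a sequence $\Lambda=\{\lambda_j\}_{j\geq0}$ in $\D$ and let
$B_N=b_{\lambda_0}\cdots b_{\lambda_{N-1}}$. We do not need the normalization
$\lambda_0=0$ used in \cite{MO}, although our counterexamples satisfy it. There are
two natural probability measures attached to $B_N$, one on $\T$ and one on $\D$:
$$
\dm\nu_N=\frac1N|B_N'|\dm m,\qquad \dm\sigma_N=\frac1N|B_N'|^2\dm A .
$$
The error in the Szeg\H{o} Limit Theorem is
$$
R_N(f,\varphi)=\int_\T f\circ\varphi\dm\nu_N-\frac1N\Tr f(T_{B_N}(\varphi)).
$$

\subsection{The limit theorem along a given sequence}

Let $\calX_\Lambda$ be the closure of $C(\T)$ in the norm
$\norm{\varphi}_\Lambda=\sup_N\norm{\varphi}_{L^2(\nu_N)}$. The result that we
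improve is \cite[Theorem 2.1]{MO}.

\begin{theoremA}[Miheisi--O'Loughlin]\label{thm:MO}
If $\varphi\in L^\infty(\T)\cap\calX_\Lambda$, then $R_N(f,\varphi)\to0$ for every
admissible $f$.
\end{theoremA}

We measure the oscillation of $\varphi$ as seen from $w\in\D$ by
$$
O\varphi(w)=\int_\T|\varphi-\wt\varphi(w)|\,p_w\dm\zeta,
\qquad
V\varphi(w)=\int_\T|\varphi-\wt\varphi(w)|^2p_w\dm\zeta,
$$
and we set
$$
Q_N(\varphi)=\int_\D V\varphi\dm\sigma_N .
$$

\begin{theorem}\label{thm:real}
Let $\varphi$ be real-valued. Suppose that $\varphi$ is bounded or, more
generally, that $\varphi\in L^1(\T)$ and
\begin{equation}\label{eq:UI}
\lim_{L\to\infty}\sup_N\int_{\{|\varphi|>L\}}|\varphi|\dm\nu_N=0 .
\end{equation}
Then the following are equivalent:
\begin{enumerate}[label=(\alph*), itemsep=3pt]
\item
$R_N(f,\varphi)\to0$ for every $f\in C(\R)$ with $f(x)=O(|x|)$ as $|x|\to\infty$;
\item
$\int_\D O\varphi\dm\sigma_N\to0$.
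\end{enumerate}
For bounded $\varphi$ they are also equivalent to $Q_N(\varphi)\to0$, and to
$R_N(x^2,\varphi)\to0$.
\end{theorem}

This is deduced from the following estimates, which hold for each $N$ and
require no relation between $\varphi$ and $\Lambda$.

\begin{theorem}\label{thm:error}
\leavevmode
\begin{enumerate}[label=(\alph*), itemsep=3pt]
\item
For every $\varphi\in L^2(\T)$,
\begin{equation}\label{eq:two-sided}
Q_N(\varphi)\leq\int_\T|\varphi|^2\dm\nu_N-\frac1N\norm{T_{B_N}(\varphi)}_{\bS_2}^2
\leq2Q_N(\varphi).
\end{equation}
The constants $1$ and $2$ are best possible.
\item
Let $f$ be convex on an open interval containing the values of $\varphi$, and let
$\varphi,f\circ\varphi\in L^1(\T)$. Then
\begin{equation}\label{eq:convex}
0\leq R_N(f,\varphi)\leq5\int_\D\bigl(\wt{f\circ\varphi}-f\circ\wt\varphi\bigr)\dm\sigma_N .
\end{equation}
\end{enumerate}
\end{theorem}

For complex symbols, it is enough that the Poisson integral be asymptotically
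multiplicative on the powers of the symbol.

\begin{theorem}\label{thm:complex}
Let $\varphi\in L^\infty(\T)$ and suppose that
\begin{equation}\label{eq:mult}
\lim_{N\to\infty}\int_\D\bigl|\wt{\varphi^k}-(\wt\varphi)^k\bigr|\dm\sigma_N=0
\qquad\text{for all }k\geq2 .
\end{equation}
Then for every admissible $f$,
$$
\lim_{N\to\infty}\frac1N\norm{f(T_{B_N}(\varphi))-T_{B_N}(f\circ\varphi)}_{\bS_1}=0,
$$
and in particular $R_N(f,\varphi)\to0$. Condition \eqref{eq:mult} holds whenever
$Q_N(\varphi)\to0$, and this in turn holds for all $\varphi\in\calX_\Lambda$.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[leftmargin=*]
\item
For real $\varphi$, condition \eqref{eq:mult} is also necessary, by Theorem
\ref{thm:real}. For a non-real symbol and a single sequence we prove only its
sufficiency.
\item
The criterion can be evaluated in cases not covered by Theorem \ref{thm:MO}. Let
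$\varphi(\zeta)=\sgn\Im\zeta$ and $\lambda_j=1-\exp(-j^\alpha)$ with $\alpha>0$.
Then $\varphi$ never belongs to $\calX_\Lambda$, and the limit theorem holds exactly
when $\alpha<1$. See \S\ref{subsec:jump}.
\item
If $\sup|\lambda_j|<1$, then $\nu_N\leq Cm$. By \eqref{eq:balayage} below and the
density of trigonometric polynomials, every real $\varphi\in L^1(\T)$ then satisfies
\eqref{eq:UI} and condition (b). So Theorem \ref{thm:real} contains Theorem
\ref{thm:classic}.
\item
If $\varphi>0$ and $\varphi,\log\varphi\in L^1(\T)$, then \eqref{eq:convex} gives the
determinant estimate
$$
0\leq\frac1N\log\det T_{B_N}(\varphi)-\int_\T\log\varphi\dm\nu_N
\leq5\int_\D\bigl(\log\wt\varphi-\wt{\log\varphi}\bigr)\dm\sigma_N .
$$
The last integrand is the entropy function used by Bessonov and Denisov \cite{BD}.
\end{enumerate}
\end{remark}

\subsection{All sequences and all symbols}

When the limit theorem is required along every sequence, the answer is complete
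for complex symbols too.

\begin{theorem}\label{thm:symbols}
For $\varphi\in L^\infty(\T)$ the following are equivalent:
\begin{enumerate}[label=(\alph*), itemsep=3pt]
\item
$R_N(f,\varphi)\to0$ for every $\Lambda$ and every admissible $f$;
\item
$R_N(x^2,\varphi)\to0$ for every $\Lambda$ with $\sum(1-|\lambda_j|)=\infty$;
\item
$\wt{\varphi^2}(w)-\wt\varphi(w)^2\to0$ as $|w|\to1$.
\end{enumerate}
\end{theorem}

For real $\varphi$, condition (c) says that $\varphi\in\mathrm{VMO}$
\cite[Chapter VI]{Gar}. It is also satisfied by all bounded complex functions in
$\mathrm{VMO}$, by all functions in $H^\infty+C(\T)$, and by their conjugates. By
comparison, a bounded $\varphi$ lies in every $\calX_\Lambda$ only if it is
continuous. Indeed, otherwise $\wt\varphi$ has cluster values $c_1\neq c_2$ at some
$\zeta\in\T$. If $\lambda_j\to\zeta$ and $\wt\varphi(\lambda_j)$ approaches these
values alternately, then $\norm{\varphi-\psi}_\Lambda\geq|c_1-c_2|/2$ for all
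$\psi\in C(\T)$.

\begin{theorem}\label{thm:sequences}
For a sequence $\Lambda$ the following are equivalent:
\begin{enumerate}[label=(\alph*), itemsep=3pt]
\item
$R_N(f,\varphi)\to0$ for every $\varphi\in L^\infty(\T)$ and every admissible $f$;
\item
$R_N(x^2,\one_E)\to0$ for every measurable $E\subseteq\T$;
\item
$\sup_N\nu_N(E)\to0$ as $m(E)\to0$.
\end{enumerate}
\end{theorem}

\subsection{The weighted limit theorem}

Let $\beta_N=1/|B_N'|$ on $\T$, and let $\calE$ be the set of $\zeta\in\T$ at which
the increasing sequence $|B_N'(\zeta)|$ stays bounded. This set is empty if
$\sum(1-|\lambda_j|)=\infty$. The next result was proved for such sequences in
\cite{STZ}, and in general in \cite{MO}.

\begin{theoremA}[Strouse--Timotin--Zarrabi, Miheisi--O'Loughlin]\label{thm:STZ}
The formula
\begin{equation}\label{eq:STZ}
\lim_{N\to\infty}\Tr\bigl[T_{B_N}(\beta_N)f(T_{B_N}(\varphi))\bigr]
=\int_\T f(\varphi(\zeta))\dm\zeta
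\end{equation}
holds for all $\varphi\in C(\T)$ and all admissible $f$ if and only if $m(\calE)=0$.
\end{theoremA}

Our last theorem says exactly how far continuity can be relaxed here.

\begin{theorem}\label{thm:weighted}
For $\varphi\in L^\infty(\T)$ the following are equivalent:
\begin{enumerate}[label=(\alph*), itemsep=3pt]
\item
\eqref{eq:STZ} holds for every $\Lambda$ with $m(\calE)=0$ and every admissible $f$;
\item
\eqref{eq:STZ} holds with $f(x)=x$ for every $\Lambda$ with
$\sum(1-|\lambda_j|)=\infty$;
\item
for almost every $\zeta\in\T$ and every $\eps>0$,
\begin{equation}\label{eq:thin}
\int_{\{\eta\in\T:\,|\varphi(\eta)-\varphi(\zeta)|>\eps\}}
\frac{\dm\eta}{|\eta-\zeta|^2}<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (c) holds for all Riemann integrable functions, and for all bounded
functions in the Sobolev space $W^{1/2,2}(\T)$. It does not hold for all bounded
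functions. Let $E_n$ consist of $16^n$ equally spaced arcs of measure $64^{-n}$, and
let $E=\bigcup_{n\geq1}E_n$. Then $m(E)\leq1/3$, while
$\int_{E_n}|\eta-\zeta|^{-2}\dm\eta\geq c\,4^n$ for every $\zeta$. So $\one_E$
violates (c).
\end{remark}

\section{Preliminaries}

In this section $B$ is a Blaschke product of degree $N$. The facts about model
spaces that we quote can be found in \cite{GMR}, and those about Green potentials
in \cite[Chapter VI]{Gar}.

\subsection{Model spaces}\label{subsec:model}

The normalized reproducing kernel of $H^2$ at $w\in\D$ is
$\wh k_w(z)=\sqrt{1-|w|^2}/(1-\wb wz)$. It satisfies $|\wh k_w|^2=p_w$ on $\T$. For
finite Blaschke products $B$ and $\Theta$ we have
\begin{equation}\label{eq:split}
K_{B\Theta}=K_B\oplus BK_\Theta,\qquad K_{b_w}=\C\,\wh k_w .
\end{equation}
Hence, if $w_1,\dots,w_N$ are the zeros of $B$, then $K_B$ has an orthonormal basis
$\{u_j\}$ with $|u_j|^2=p_{w_j}$ on $\T$, the Takenaka--Malmquist--Walsh basis. The
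reproducing kernel of $K_B$ at $\zeta\in\T$ is
$$
k^B_\zeta(z)=\frac{1-\wb{B(\zeta)}B(z)}{1-\wb\zeta z},\qquad
\norm{k^B_\zeta}^2=|B'(\zeta)|=\zeta B'(\zeta)\wb{B(\zeta)}=\sum_jp_{w_j}(\zeta),
$$
and $\wh k^B_\zeta$ denotes its normalization. Every orthonormal basis $\{e_j\}$ of
$K_B$ satisfies $\sum|e_j|^2=|B'|$ on $\T$. Expanding in such a basis gives
\begin{equation}\label{eq:traces}
\Tr T_B(\varphi)=\int_\T\varphi|B'|\dm\zeta,\qquad
\Tr\bigl[T_B(1/|B'|)Z\bigr]=\int_\T(Z\wh k^B_\zeta,\wh k^B_\zeta)\dm\zeta
\end{equation}
for every operator $Z$ on $K_B$.

The map $Jg=B\wb z\,\wb g$ is an antiunitary involution of $L^2(\T)$. It preserves
$K_B$ and interchanges $BH^2$ with $(H^2)^\perp$. Thus
\begin{equation}\label{eq:J}
JP_B=P_BJ,\qquad I-P_B=P_-+JP_-J,\qquad JM_\varphi J=M_{\wb\varphi}.
\end{equation}
We also use Crofoot's theorem \cite{Cro}: for $a\in\D$, multiplication by
$(1-\wb aB)/\sqrt{1-|a|^2}$ is a unitary map from $K_{b_a\circ B}$ onto $K_B$.

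Finally, if $f$ is admissible for $\varphi\in L^\infty(\T)$, there are polynomials
$q_n$ with
\begin{equation}\label{eq:Runge}
\norm{(f-q_n)\circ\varphi}_\infty+\sup_B\norm{(f-q_n)(T_B(\varphi))}\to0 .
\end{equation}
For real $\varphi$ this follows from the Weierstrass theorem. In general, the
numerical range of $T_B(\varphi)$ lies in $\conv\calR(\varphi)$, so its resolvent at
distance $\delta$ from this set has norm at most $1/\delta$. Runge's theorem on the
closed $\delta$-neighbourhood and the Cauchy formula then give \eqref{eq:Runge}.

\subsection{Green potentials and Hardy's inequality}

Stokes' formula reads
\begin{equation}\label{eq:Stokes}
\int_\D\db u\dm A=\int_\T\zeta u(\zeta)\dm\zeta,\qquad u\in C^1(\wb\D).
\end{equation}
Taking $u=z^nB_N'\wb{B_N}$ with $n\geq0$, we see that the positive measures
$(\int p_w\dm\sigma_N(w))\,m$ and $\nu_N$ have the same Fourier coefficients.
Therefore
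\begin{equation}\label{eq:balayage}
\int_\D\wt\psi\dm\sigma_N=\int_\T\psi\dm\nu_N,\qquad\psi\in L^1(\T).
\end{equation}
Since $V\varphi\leq\wt{|\varphi|^2}$, it follows that the seminorm $Q_N^{1/2}$
satisfies
\begin{equation}\label{eq:seminorm}
Q_N(\varphi)^{1/2}\leq\norm{\varphi}_{L^2(\nu_N)}.
\end{equation}

Write $e(u)=|\partial u|^2+|\db u|^2$ and
$\calG[h](w)=\int_\D h\log|b_w|^{-2}\dm A$. If $u\in C^2(\D)$ is bounded and has
non-tangential limit zero almost everywhere, then
\begin{equation}\label{eq:Green}
u(w)=-\calG[\partial\db u](w)\qquad\text{whenever }\calG[|\partial\db u|](w)<\infty .
\end{equation}
To see this, apply Green's formula to $u\circ b_w$ on $r\D$ and let $r\to1$. In
particular $1-|B|^2=\calG[|B'|^2]$. The Littlewood--Paley identity says that
$V\varphi=\calG[e(\wt\varphi)]$ for $\varphi\in L^2(\T)$. As the kernel of $\calG$ is
symmetric, we obtain
\begin{equation}\label{eq:Dirichlet}
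Q_N(\varphi)=\frac1N\int_\D e(\wt\varphi)\,(1-|B_N|^2)\dm A .
\end{equation}

We need two cases of Hardy's inequality. Apart from the value of the constant,
the second is due to Dyn'kin; see \cite{Dyn1,Dyn2}.

\begin{lemma}\label{lem:Hardy}
Let $F=1-|B|^2$, and let $v\in C^1(\wb\D)$ vanish on $\T$. Then
$$
\int_\D\frac{|B'|^2}{F}|v|^2\dm A\leq\int_\D|\partial v|^2\dm A
\qquad\text{and}\qquad
\int_\D F^2\dm\tau\leq2N .
$$
\end{lemma}

\begin{proof}
Let $W$ be smooth, positive and superharmonic on $\D$. For real
$v\in C_c^\infty(\D)$, integration by parts gives
$$
0\leq\int_\D\Bigl|\nabla v-v\frac{\nabla W}{W}\Bigr|^2\dm A
=\int_\D|\nabla v|^2\dm A+\int_\D\frac{\Delta W}{W}v^2\dm A .
$$
By density and Fatou's lemma, the resulting inequality extends to the real and
imaginary parts of any $v$ as in the statement. For such $v$ we have
$\int|\nabla v|^2\dm A=4\int|\partial v|^2\dm A$, and so
$$
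\int_\D\frac{-\partial\db W}{W}|v|^2\dm A\leq\int_\D|\partial v|^2\dm A .
$$
The choice $W=F$ gives the first inequality. For $W=(1-|z|^2)^{1/2}$ we have
$-\partial\db W/W\geq\frac14(1-|z|^2)^{-2}$. Taking $v=F$ then gives
$\int F^2\dm\tau\leq\int|(B^2)'|^2\dm A=2N$.
\end{proof}

\section{Proofs}

Whenever $N$ is fixed we write $B=B_N$ and $F=1-|B|^2$.

\subsection{Proof of Theorem \ref{thm:error}}

The estimate \eqref{eq:Hankel} below is, apart from its sharp constant, a form of
Zhu's theorem that the sub-Bergman spaces of $B$ and $\wb B$ have equivalent norms
\cite{Zhu1}. We prove it directly. The left inequality in \eqref{eq:convex} is
Berezin's \cite{Ber}.

\begin{proof}[Proof of part (a)]
Since $\norm{M_\varphi P_B}_{\bS_2}^2=\int|\varphi|^2|B'|\dm\zeta$, it follows from
\eqref{eq:J} that
\begin{equation}\label{eq:corner}
\begin{split}
\int_\T|\varphi|^2|B'|\dm\zeta-\norm{T_B(\varphi)}_{\bS_2}^2
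&=\norm{(I-P_B)M_\varphi P_B}_{\bS_2}^2\\
&=\norm{P_-M_\varphi P_B}_{\bS_2}^2+\norm{P_-M_{\wb\varphi}P_B}_{\bS_2}^2 .
\end{split}
\end{equation}
All terms in \eqref{eq:two-sided} are continuous on $L^2(\T)$, so we may take
$\varphi=g+\wb h$ with $g$ and $h$ polynomials. Then
$e(\wt\varphi)=|g'|^2+|h'|^2$, and the last two operators in \eqref{eq:corner} are
$P_-M_{\wb h}P_B$ and $P_-M_{\wb g}P_B$. By \eqref{eq:Dirichlet}, it suffices to prove
\begin{equation}\label{eq:Hankel}
\int_\D|g'|^2F\dm A\leq\norm{P_-M_{\wb g}P_B}_{\bS_2}^2\leq2\int_\D|g'|^2F\dm A .
\end{equation}

For smooth $\psi$ on $\T$ we have
$\norm{P_-M_{\wb\psi}P_+}_{\bS_2}^2=\sum_{n\geq1}n|\wh\psi(n)|^2
=\int|\partial\wt\psi|^2\dm A$. Take $\psi=g\wb B|_\T$. The decomposition
$H^2=K_B\oplus BH^2$ gives
$$
\norm{P_-M_{\wb g}P_B}_{\bS_2}^2=\int_\D|g'|^2\dm A-\int_\D|\partial\wt\psi|^2\dm A .
$$
The function $v=g\wb B-\wt\psi$ is smooth on $\wb\D$ and vanishes on $\T$. In the sum
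$g'\wb B=\partial\wt\psi+\partial v$ the first term is analytic, so integration by
parts shows that the two terms are orthogonal in $L^2(A)$. Hence
$$
\norm{P_-M_{\wb g}P_B}_{\bS_2}^2=\int_\D|g'|^2F\dm A+\int_\D|\partial v|^2\dm A .
$$
Now $\partial\db v=g'\wb{B'}$. By the Cauchy--Schwarz inequality and Lemma
\ref{lem:Hardy},
$$
\int_\D|\partial v|^2\dm A=-\int_\D\wb v\,g'\wb{B'}\dm A
\leq\Bigl(\int_\D|g'|^2F\dm A\Bigr)^{1/2}\Bigl(\int_\D|\partial v|^2\dm A\Bigr)^{1/2}.
$$
Thus $\int|\partial v|^2\dm A\leq\int|g'|^2F\dm A$, which proves \eqref{eq:Hankel}.

If all $\lambda_j=0$ and $\varphi=z^k$ with $k\geq1$, the middle term of
\eqref{eq:two-sided} is $\min(k,N)/N$, and $Q_N(\varphi)=k/(k+N)$. Their ratio is $2$
for $k=N$ and tends to $1$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\{e_j\}$ be an orthonormal basis of eigenvectors of $T=T_B(\varphi)$. The
eigenvalues $t_j=\int\varphi|e_j|^2\dm\zeta$ lie in the domain of $f$, and
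\begin{equation}\label{eq:eigen}
NR_N(f,\varphi)=\sum_j\int_\T\bigl(f\circ\varphi-f(t_j)\bigr)|e_j|^2\dm\zeta .
\end{equation}
This is non-negative by Jensen's inequality.

For the upper bound, fix $a\in\D$ and let $w_1,\dots,w_N$ be the solutions of
$B(w)=a$, counted with multiplicity. Apply Crofoot's theorem to the
Takenaka--Malmquist--Walsh basis of $K_{b_a\circ B}$. This gives an orthonormal basis
$\{v_j\}$ of $K_B$ with
$$
|v_j|^2\leq\frac{1+|a|}{1-|a|}\,p_{w_j}\quad\text{on }\T .
$$
Let $\ell_j\leq f$ be an affine function that agrees with $f$ at $\wt\varphi(w_j)$.
Then
$$
\Tr f(T)\geq\sum_j(\ell_j(T)v_j,v_j)=\sum_j\int_\T(\ell_j\circ\varphi)|v_j|^2\dm\zeta .
$$
Since $f-\ell_j\geq0$, it follows that
$$
NR_N(f,\varphi)\leq\sum_j\int_\T\bigl((f-\ell_j)\circ\varphi\bigr)|v_j|^2\dm\zeta
\leq\frac{1+|a|}{1-|a|}\sum_{B(w)=a}\bigl(\wt{f\circ\varphi}-f\circ\wt\varphi\bigr)(w).
$$
Multiply by $(1-|a|)/(1+|a|)$, integrate with respect to $\dm A(a)$, and substitute
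$a=B(w)$ on the right. The result is
$$
(3-4\log2)\,NR_N(f,\varphi)
\leq\int_\D\bigl(\wt{f\circ\varphi}-f\circ\wt\varphi\bigr)|B'|^2\dm A,
$$
and $3-4\log2>1/5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

Relating the error to the Hilbert--Schmidt norm in \eqref{eq:corner} is a
familiar device; see Laptev and Safarov \cite{LS}. We use it for the necessity of (b).

\begin{proof}
(b)$\Longrightarrow$(a). If $f$ is convex and Lipschitz, the integrand in
\eqref{eq:convex} is at most a constant times $O\varphi$, so $R_N(f,\varphi)\to0$. By
linearity the same holds for continuous piecewise linear functions with finitely
many pieces.

Now let $f$ be as in (a), let $\eps>0$ and $L\geq1$, and put
$h_L(x)=\max(|x|-L,0)$. Choose a piecewise linear interpolant $q$ within $\eps$ of
$f$ on $[-2L,2L]$, and extend it by constants. Then $|f-q|\leq\eps+Ch_L$ on $\R$,
where $C$ depends only on $f$. Since $R_N(h_L,\varphi)\geq0$, we get
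$$
|R_N(f,\varphi)-R_N(q,\varphi)|\leq2\eps+2C\int_\T h_L\circ\varphi\dm\nu_N .
$$
By \eqref{eq:UI} the right hand side can be made small uniformly in $N$, and (a)
follows.

(a)$\Longrightarrow$(b). Let $g(x)=\max(-L,\min(x,L))$, let $f$ be a primitive of $g$,
and put $\varphi_L=g\circ\varphi$. Because $0\leq g'\leq1$,
$$
f(x)-f(t)-g(t)(x-t)\geq\int_t^x(g(s)-g(t))g'(s)\dm s=\tfrac12(g(x)-g(t))^2 .
$$
Insert this in \eqref{eq:eigen}, where the linear terms integrate to zero. By
\eqref{eq:corner} and \eqref{eq:two-sided},
$$
2NR_N(f,\varphi)\geq\sum_j\norm{(\varphi_L-g(t_j))e_j}^2
\geq\norm{(I-P_B)M_{\varphi_L}P_B}_{\bS_2}^2\geq NQ_N(\varphi_L).
$$
So $Q_N(\varphi_L)\to0$ for each $L$. By \eqref{eq:balayage} and the Cauchy--Schwarz
inequality,
$$
\int_\D O\varphi\dm\sigma_N\leq Q_N(\varphi_L)^{1/2}+2\int_\T|\varphi-\varphi_L|\dm\nu_N,
$$
and (b) follows from \eqref{eq:UI}.

The last assertion follows from \eqref{eq:two-sided} and the inequalities
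$(O\varphi)^2\leq V\varphi\leq2\norm{\varphi}_\infty O\varphi$.
\end{proof}

\subsection{A symbol with jumps}\label{subsec:jump}

Let $\varphi(\zeta)=\sgn\Im\zeta$, and let $\lambda_j=\tanh(t_j/2)$ with $t_j\geq0$.
Let $n_k$ be the number of $j<N$ with $t_j\in[k,k+1)$, and let $d_N$ be the number of
integers $k$ with $n_k>0$. We claim that
\begin{equation}\label{eq:jump}
c\,\frac{d_N}{N}\leq Q_N(\varphi)\leq C\,\frac{d_N}{N}\Bigl(1+\log\frac N{d_N}\Bigr).
\end{equation}
In the coordinates $w=\tanh((x+iy)/2)$, $|y|<\pi/2$, we have $\wt\varphi=2y/\pi$ and
$$
1-|b_{\lambda_j}|^2=\frac{2\cos y}{\cosh(x-t_j)+\cos y}.
$$
By \eqref{eq:Dirichlet} and conformal invariance, $NQ_N(\varphi)$ is a constant
multiple of $\iint F\dm x\dm y$. If $n_k>0$, then $F\geq c$ on $[k,k+1)\times[-1,1]$,
which gives the lower bound. Also $F\leq\sum_k\min(1,Cn_ke^{-|x-k|})$, so the integral
is at most $C\sum_{n_k>0}(1+\log n_k)$. Concavity of the logarithm gives the upper
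bound.

By \eqref{eq:jump}, the limit theorem holds for $\varphi$ if and only if $d_N=o(N)$.
If $\lambda_j\to1$, the measures $\nu_N$ are invariant under conjugation and converge
weakly to the point mass at $1$. Hence
$\norm{\varphi-\psi}_{L^2(\nu_N)}^2\to1+|\psi(1)|^2$ for $\psi\in C(\T)$, and
$\varphi\notin\calX_\Lambda$. This justifies Remark \ref{rem:main}(2).

\subsection{Proof of Theorem \ref{thm:complex}}

We will show that $T_B$ nearly preserves the symmetrized product of two symbols
whenever the Poisson integral does. Our use of M\"obius invariance together with the
Schur test is modelled on the work of Axler and Zheng on the Berezin transform
\cite{AZ}. We first record a compactness statement.

\begin{lemma}\label{lem:local}
Let $\delta,r\in(0,1)$. There is a constant $K=K(\delta,r)$ such that
$$
\int_{|z|\leq r}|(Z1,\wh k_z)|^2\dm\tau(z)
\leq\delta+K\int_{|z|\leq1/2}|(Z\wh k_z,\wh k_z)|\,|\theta'(z)|^2\dm A(z)
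$$
for every operator $Z$ on $H^2$ with $\norm Z\leq2$ and every analytic
$\theta:\D\to\D$ with $|\theta'(0)|\geq\delta$.
\end{lemma}

\begin{proof}
Suppose that $Z_n$ and $\theta_n$ violate the inequality with $K=n$. Along a
subsequence, $Z_n\to Z$ in the weak operator topology and $\theta_n\to\theta$ locally
uniformly, with $|\theta'(0)|\geq\delta$. The left hand sides are bounded, so the
integrals on the right tend to zero. By dominated convergence, $(Z\wh k_z,\wh k_z)=0$
for $|z|\leq1/2$. The matrix entries of $Z$ are the coefficients in the expansion of
$(Z\wh k_z,\wh k_z)/(1-|z|^2)$ in powers of $z$ and $\wb z$, so $Z=0$. Then the left
hand sides tend to zero, although each exceeds $\delta$.
\end{proof}

\begin{lemma}\label{lem:Jordan}
For each $\eps>0$ there is a constant $C_\eps$ such that, for every Blaschke product
$B$ of degree $N$ and all $\varphi,\psi$ in the unit ball of $L^\infty(\T)$,
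\begin{multline*}
\norm{2T_B(\varphi\psi)-T_B(\varphi)T_B(\psi)-T_B(\psi)T_B(\varphi)}_{\bS_2}^2\\
\leq\eps N+C_\eps\int_\D\bigl|\wt{\varphi\psi}-\wt\varphi\,\wt\psi\bigr|\,|B'|^2\dm A .
\end{multline*}
\end{lemma}

\begin{proof}
In this proof, constants denoted by $C$ are absolute. Fix $\delta,r\in(0,1)$ and put
$\chi=\wt{\varphi\psi}-\wt\varphi\,\wt\psi$.

\textbf{Step 1: an operator on $H^2$.}
Let
$$
X=P_+(M_\varphi P_-M_\psi+M_\psi P_-M_\varphi)|_{H^2},
$$
so that $\norm X\leq2$. By \eqref{eq:J}, the operator in the statement equals
$P_BXP_B+JP_BX^*P_BJ$. It is therefore enough to estimate $\norm{P_BXP_B}_{\bS_2}$.

The map $U_wg=\wh k_w\cdot(g\circ b_w)$ is a unitary involution of $L^2(\T)$ that
preserves $H^2$. It sends $\wh k_z$ to a unimodular multiple of $\wh k_{b_w(z)}$. The
operator $X_w=U_wXU_w$ has the same form as $X$, with symbols $\varphi\circ b_w$ and
$\psi\circ b_w$. Parseval's identity gives $(X1,1)=\chi(0)$, and applying this to
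$X_w$ gives
\begin{equation}\label{eq:Berezin}
(X\wh k_w,\wh k_w)=\chi(w).
\end{equation}
Since $P_\pm$ are bounded on $L^8(\T)$, we have $\norm{X_w1}_{H^8}\leq C$. Hence
$|(X_w1)(z)|\leq C(1-|z|^2)^{-1/8}$, and therefore
\begin{equation}\label{eq:decay}
|(X\wh k_w,\wh k_z)|^2=|(X_w1,\wh k_{b_w(z)})|^2\leq C(1-|b_w(z)|^2)^{3/4}.
\end{equation}

\textbf{Step 2: an area formula for $P_B$.}
For measurable $\Omega\subseteq\D$ and $g\in H^2$, define a sequence $\Gamma_\Omega g$
by
$$
(\Gamma_\Omega g)_k=2\int_\Omega g\,z^k\,\wb{B'}F\dm A,\qquad k\geq0,
$$
and write $\Gamma=\Gamma_\D$. We have $2\wb{B'}F=\db\bigl[\wb B(2-|B|^2)\bigr]$. So
\eqref{eq:Stokes} shows, first for polynomials $g$ and then by continuity, that
$(\Gamma g)_k$ is the Fourier coefficient of $\wb Bg$ of index $-k-1$. Thus
$\norm{\Gamma g}_{\ell^2}=\norm{P_-(\wb Bg)}=\norm{P_Bg}$, that is,
$\Gamma^*\Gamma=P_B$ on $H^2$.

Every $h\in H^2$ satisfies $\int|h'|^2(1-|z|^2)\dm A\leq\norm h^2$. Writing
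$hB'=(hB)'-h'B$, we deduce that $\int|hB'|^2(1-|z|^2)\dm A\leq4\norm h^2$. Pair
$\Gamma_\Omega g$ with the coefficients of a polynomial $h$ and use the
Cauchy--Schwarz inequality. This gives
$$
\norm{\Gamma_\Omega g}_{\ell^2}^2\leq16\int_\Omega\frac{|g|^2F^2}{1-|z|^2}\dm A
=16\int_\Omega|(g,\wh k_z)|^2F(z)^2\dm\tau(z).
$$
Summing over an orthonormal basis, we get
$\norm{\Gamma_\Omega Z}_{\bS_2}^2\leq16\int_\Omega\norm{Z^*\wh k_w}^2F(w)^2\dm\tau(w)$
for any bounded $Z:\ell^2\to H^2$. Take $Z=X^*\Gamma^*$ and apply the previous
inequality to $\Gamma X\wh k_w$. We obtain
\begin{equation}\label{eq:double}
\norm{\Gamma X\Gamma_\Omega^*}_{\bS_2}^2
\leq256\int_\Omega\int_\D|(X\wh k_w,\wh k_z)|^2F(z)^2F(w)^2\dm\tau(z)\dm\tau(w).
\end{equation}

From now on let $\Omega=\{w:(1-|w|^2)|B'(w)|\geq\delta\}$. The functions
$\sqrt{n+1}\,z^n$ are orthonormal in $L^2(A)$. By Bessel's inequality and Lemma
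\ref{lem:Hardy},
$$
\norm{\Gamma_{\D\setminus\Omega}}_{\bS_2}^2
=4\sum_{n\geq0}(n+1)\Bigl|\int_{\D\setminus\Omega}z^n\wb{B'}F\dm A\Bigr|^2
\leq4\int_{\D\setminus\Omega}|B'|^2F^2\dm A\leq8\delta^2N .
$$
Consequently
\begin{equation}\label{eq:cut}
\norm{P_BXP_B}_{\bS_2}^2\leq\norm{\Gamma X\Gamma^*}_{\bS_2}^2
\leq2\norm{\Gamma X\Gamma_\Omega^*}_{\bS_2}^2+64\delta^2N .
\end{equation}

\textbf{Step 3: the double integral.}
The Forelli--Rudin estimate \cite[Chapter 3]{Zhu2} gives
$$
\int_\D\frac{(1-|z|^2)^{-5/6}}{|1-\wb wz|^{4/3}}\dm A(z)\leq C(1-|w|^2)^{-1/6}.
$$
By the Schur test with the function $(1-|z|^2)^{1/2}$, the symmetric kernel
$(1-|b_w(z)|^2)^{2/3}$ therefore defines a bounded operator on $L^2(\tau)$. In view of
\eqref{eq:decay}, the part of the integral in \eqref{eq:double} where $|b_w(z)|>r$ is
at most
$$
C(1-r^2)^{1/12}\int_\D F^4\dm\tau\leq C(1-r^2)^{1/12}N .
$$
For the remaining part, let $w\in\Omega$ and apply Lemma \ref{lem:local} with $Z=X_w$
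and $\theta=B\circ b_w$. After a change of variable, \eqref{eq:Berezin} gives
$$
\int_{|b_w(z)|\leq r}|(X\wh k_w,\wh k_z)|^2\dm\tau(z)
\leq\delta+K\int_{|b_w(z)|\leq1/2}|\chi||B'|^2\dm A .
$$
We have $F\leq1$, and $\tau\{w:|b_w(z)|\leq1/2\}=1/3$ for each $z$. So this part of
the integral is at most $2\delta N+K\int|\chi||B'|^2\dm A$. Together with
\eqref{eq:cut}, these bounds yield
$$
\norm{P_BXP_B}_{\bS_2}^2
\leq C\bigl(\delta+(1-r^2)^{1/12}\bigr)N+CK\int_\D|\chi||B'|^2\dm A .
$$
It remains to choose $\delta$ small and $r$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
We may assume $\norm\varphi_\infty\leq1$. Put $T=T_{B_N}(\varphi)$ and
$D_k=T_{B_N}(\varphi^k)-T^k$. Let $Y_k$ be the operator in Lemma \ref{lem:Jordan}
with $\psi=\varphi^k$. By \eqref{eq:mult},
$$
\int_\D\bigl|\wt{\varphi^{k+1}}-\wt\varphi\,\wt{\varphi^k}\bigr|\dm\sigma_N\to0,
$$
and so $\norm{Y_k}_{\bS_2}^2=o(N)$. Since $D_1=0$ and $2D_{k+1}=Y_k+TD_k+D_kT$,
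induction gives $\norm{D_k}_{\bS_2}^2=o(N)$ for all $k$. Hence
$\norm{D_k}_{\bS_1}\leq\sqrt N\norm{D_k}_{\bS_2}=o(N)$. This proves the first assertion
for polynomials, and \eqref{eq:Runge} extends it to admissible $f$. Taking traces
gives $R_N(f,\varphi)\to0$.

Next, $|\wt{\varphi^k}-(\wt\varphi)^k|\leq k\,O\varphi\leq k\,(V\varphi)^{1/2}$, so
$Q_N(\varphi)\to0$ implies \eqref{eq:mult}. For a trigonometric polynomial $\psi$,
formula \eqref{eq:Dirichlet} gives $Q_N(\psi)=O(1/N)$. By \eqref{eq:seminorm} it
follows that $Q_N\to0$ on $\calX_\Lambda$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:symbols} and \ref{thm:sequences}}

Put $\chi_k=\wt{\varphi^k}-(\wt\varphi)^k$ and $\chi=\chi_2$. The next lemma shows that
decay of $\chi$ at the boundary forces decay of every $\chi_k$.

\begin{lemma}\label{lem:powers}
Let $\varphi\in L^\infty(\T)$. If $\chi(w)\to0$ as $|w|\to1$, then $\chi_k(w)\to0$ as
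$|w|\to1$ for every $k\geq2$.
\end{lemma}

\begin{proof}
Assume $\norm\varphi_\infty\leq1$ and write $u=\wt\varphi$. Then
$\calG[e(u)]=V\varphi\leq1$. The same bound for $\varphi^2$ shows that
$\calG[e(\chi)]$ is bounded. Let $\rho=\calG[|\chi|e(u)]$. The function $\chi$ is small
outside a compact subset of $\D$, and on that subset $\log|b_w|\to0$ uniformly as
$|w|\to1$. Hence $\rho(w)\to0$ as $|w|\to1$.

We have $\partial\db\chi=-2\,\partial u\,\db u$, so $|\partial\db\chi|\leq e(u)$. Also
$\partial\db|\chi|^2=e(\chi)+2\Re(\wb\chi\,\partial\db\chi)$. Applying \eqref{eq:Green}
to $|\chi|^2$ gives
$$
\calG[e(\chi)]=-|\chi|^2-2\calG[\Re(\wb\chi\,\partial\db\chi)]\leq2\rho .
$$
Now let $q(x)=\binom k2x^{k-2}$ and $h=\chi_k-q(u)\chi$. Since
$\partial\db\chi_k=q(u)\,\partial\db\chi$,
$$
-\partial\db h=q'(u)(\partial u\,\db\chi+\db u\,\partial\chi)
+q''(u)\chi\,\partial u\,\db u .
$$
The function $h$ is bounded and has non-tangential limit zero almost everywhere. By
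\eqref{eq:Green} and the Cauchy--Schwarz inequality,
$$
|h|\leq C\bigl(\calG[e(u)]^{1/2}\calG[e(\chi)]^{1/2}+\rho\bigr)\leq C(\rho^{1/2}+\rho).
$$
So $h$ tends to zero at the boundary, and therefore so does $\chi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbols}]
Clearly (a) implies (b).

(c)$\Longrightarrow$(a). By the Schwarz--Pick lemma $\sigma_N\leq\tau/N$, so the
$\sigma_N$-measure of each compact subset of $\D$ tends to zero. Lemma
\ref{lem:powers} now gives \eqref{eq:mult}, and Theorem \ref{thm:complex} applies.

(b)$\Longrightarrow$(c). Suppose that $|w_n|\to1$ and $\chi(w_n)\to\kappa\neq0$. Put
$S_N=NR_N(x^2,\varphi)$ and $g=B_N\wh k_{\lambda_N}$. By \eqref{eq:split}, the matrix of
$T_{B_{N+1}}(\varphi)$ is that of $T_{B_N}(\varphi)$ with a row and a column added for
$g$. The new diagonal entry is $\wt\varphi(\lambda_N)$. Hence
$$
S_{N+1}-S_N=\chi(\lambda_N)-2\bigl(P_{B_N}(\varphi g),P_{B_N}(\wb\varphi g)\bigr).
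$$
These increments are bounded by $4\norm\varphi_\infty^2$. For fixed $B_N$, the last
term tends to zero as $|\lambda_N|\to1$, because $g\to0$ weakly and $P_{B_N}$ has
finite rank.

Define $\Lambda$ recursively. If $N$ is a perfect square, let $\lambda_N=0$. Otherwise
let $\lambda_N=w_n$, with $n$ so large that $|S_{N+1}-S_N-\kappa|<1/N$. Then
$\sum(1-|\lambda_j|)=\infty$ and $R_N(x^2,\varphi)\to\kappa$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sequences}]
Clearly (a) implies (b). The Fej\'er means of a bounded function converge to it
boundedly and in measure, so under (c) they converge in $\norm\cdot_\Lambda$. Thus (c)
implies $L^\infty(\T)\subseteq\calX_\Lambda$, and (a) follows.

(b)$\Longrightarrow$(c). We use the category argument from the Vitali--Hahn--Saks
theorem. The measurable sets, modulo null sets, form a complete metric space under
the distance $m(E\triangle E')$, and each map $E\mapsto Q_N(\one_E)$ is continuous. By
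(b) and \eqref{eq:two-sided}, these maps tend to zero pointwise. Given $\eps>0$,
Baire's theorem provides $E_0$, $N_0$ and $\delta>0$ such that
$Q_N(\one_E)^{1/2}\leq\eps$ whenever $N\geq N_0$ and $m(E\triangle E_0)<\delta$.

Let $m(E)<\delta$ and $N\geq N_0$. Since
$\one_E=\one_{E_0\cup E}-\one_{E_0\setminus E}$, we have $Q_N(\one_E)^{1/2}\leq2\eps$,
and the same holds for subsets of $E$. So $\varphi_k=\one_E\sgn\Im z^k$ satisfies
$Q_N(\varphi_k)\leq16\eps^2$. By \eqref{eq:two-sided},
$$
\nu_N(E)\leq32\eps^2+\frac1N\norm{T_{B_N}(\varphi_k)}_{\bS_2}^2 .
$$
As $k\to\infty$, $\varphi_k\to0$ weakly in $L^2(\T)$ and the last term tends to zero.
Thus $\nu_N(E)\leq32\eps^2$. The finitely many $\nu_N$ with $N<N_0$ are absolutely
continuous, so (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}

For measurable $E\subseteq\T$, let
$$
E^*=\Bigl\{\zeta\in\T:\int_E\frac{\dm\eta}{|\eta-\zeta|^2}=\infty\Bigr\}.
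$$
Every density point of $E$ lies in $E^*$, so $m(E\setminus E^*)=0$. We construct
model spaces whose elements are concentrated on $E$ and whose kernels have large norm
at most points of $E^*$.

\begin{lemma}\label{lem:concentrate}
Let $E\subseteq\T$ be measurable and let $\eps,L>0$. There is a finite Blaschke product
$\Theta$, possibly constant, such that
$$
\norm{\one_{\T\setminus E}\,g}\leq\eps\norm g\quad\text{for all }g\in K_\Theta,
\qquad
m\{\zeta\in E^*:|\Theta'(\zeta)|<L\}\leq\eps .
$$
\end{lemma}

\begin{proof}
Let $a,\gamma\in(0,1)$ and $n\geq1$, and put $r=a^{1/n}$. Divide $\T$ into $n$ equal
arcs $I_\omega$ centred at the $n$th roots of unity $\omega$. Call $\omega$ \emph{good}
if $m(I_\omega\setminus E)\leq\gamma/n$. Let $\Theta_n$ be the Blaschke product with a
simple zero at $r\omega$ for each good $\omega$.

Since $1-az^n=\prod_\omega(1-r\wb\omega z)$, each $g\in K_{\Theta_n}$ can be written as
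$$
g(z)=\wh k_a(z^n)\,q(z),\qquad q(z)=\sum_{l=0}^{n-1}q_lz^l,
$$
where $q(\omega/r)=0$ unless $\omega$ is good. Expanding $\wh k_a(z^n)$ in powers of
$z^n$ shows that $\norm g=\norm q$. Define $h(\eta)=\wh k_a(\eta^n)q(\omega/r)$ for
$\eta\in I_\omega$. Write $\eta=\omega e^{it/n}$ with $|t|\leq\pi$, and apply Parseval's
identity to the sum over $\omega$. We get
\begin{align*}
\norm{g-h}^2
&=\int_{-\pi}^\pi p_a(e^{it})\sum_{l=0}^{n-1}|q_l|^2|e^{ilt/n}-r^{-l}|^2\frac{\dm t}{2\pi}\\
&\leq\norm g^2\int_{-\pi}^\pi p_a(e^{it})\bigl(|t|+a^{-1}-1\bigr)^2\frac{\dm t}{2\pi}.
\end{align*}
Fix $a$ so close to $1$ that the last integral is at most $\eps^2/4$. Since $h$
vanishes on $I_\omega$ unless $\omega$ is good,
$$
\norm{\one_{\T\setminus E}\,h}^2\leq\frac{2}{1-a}\cdot\frac\gamma n\sum_\omega|q(\omega/r)|^2
\leq\frac{2\gamma}{(1-a)a^2}\norm g^2 .
$$
Fix $\gamma$ so small that this is at most $\eps^2\norm g^2/4$. Then every $\Theta_n$
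has the first property.

For the second, write
$$
|\Theta_n'(\zeta)|=n(1-r^2)\sum_{\omega\text{ good}}\int_{I_\omega}
\frac{\dm\eta}{|\zeta-r\omega|^2}.
$$
A density point of $E$ lies in a good arc for all large $n$, and
$n(1-r^2)\to2\log(1/a)$. By Fatou's lemma, $|\Theta_n'(\zeta)|\to\infty$ for every
$\zeta\in E^*$. We take $\Theta=\Theta_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Clearly (a) implies (b).

(c)$\Longrightarrow$(a). Let $\zeta\notin\calE$ satisfy \eqref{eq:thin} for all
$\eps>0$, and denote that integral by $I_\eps$. Write $T=T_{B_N}(\varphi)$ and
$g_N=\wh k^{B_N}_\zeta$. As $|g_N(\eta)|^2\leq4\beta_N(\zeta)|\eta-\zeta|^{-2}$,
$$
\norm{(T-\varphi(\zeta))g_N}^2\leq\int_\T|\varphi-\varphi(\zeta)|^2|g_N|^2\dm\eta
\leq\eps^2+16\norm\varphi_\infty^2\beta_N(\zeta)I_\eps .
$$
Since $\beta_N(\zeta)\to0$ and $\eps$ is arbitrary, the left hand side tends to zero.
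Hence $(q(T)g_N,g_N)\to q(\varphi(\zeta))$ for every polynomial $q$. Now
\eqref{eq:traces} and dominated convergence give \eqref{eq:STZ} for polynomials, and
\eqref{eq:Runge} gives it for admissible $f$.

(b)$\Longrightarrow$(c). Condition (b) passes to real and imaginary parts and is
unaffected by affine changes of $\varphi$. Also, (c) for the real and imaginary parts
implies (c) for $\varphi$. So we may assume $0\leq\varphi\leq1$. Put
$E_t=\{\varphi>t\}$. We claim that for every $n\geq1$, each non-constant finite
Blaschke product $\Theta_0$ divides a finite Blaschke product $B$ with
\begin{equation}\label{eq:overshoot}
\int_\T\int_\T\varphi\,|\wh k^B_\zeta|^2\dm\eta\dm\zeta\geq\int_0^1m(E_t^*)\dm t-\frac6n .
\end{equation}

Choose $\Theta_1,\dots,\Theta_n$ in turn, writing $\Pi_i=\Theta_0\cdots\Theta_i$. The
factor $\Theta_i$ is given by Lemma \ref{lem:concentrate} with
$$
E=E_{i/n},\qquad\eps=n^{-2},\qquad L=L_i=n^4\max_\T|\Pi_{i-1}'| .
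$$
Let $B=\Pi_n$. By \eqref{eq:split}, for $1\leq i\leq n$,
$$
|k^B_\zeta|\leq|k^{\Pi_{i-1}}_\zeta|+\sum_{l=i}^n|k^{\Theta_l}_\zeta|\quad\text{on }\T .
$$
If $|\Theta_i'(\zeta)|\geq L_i$, the first term on the right has norm at most
$n^{-2}\norm{k^B_\zeta}$. Each of the other terms satisfies the same bound in
$L^2(\T\setminus E_{i/n})$, because $E_{l/n}\subseteq E_{i/n}$ and
$\norm{k^{\Theta_l}_\zeta}\leq\norm{k^B_\zeta}$. For such $\zeta$ we therefore have
$\int_{E_{i/n}}|\wh k^B_\zeta|^2\dm\eta\geq1-4n^{-2}$. These points $\zeta$ form a set of
measure at least $m(E_{i/n}^*)-n^{-2}$. Since
$\varphi\geq n^{-1}\sum_{i=1}^n\one_{E_{i/n}}$, the left hand side of
\eqref{eq:overshoot} is at least
$$
\frac1n\sum_{i=1}^nm(E_{i/n}^*)-\frac5{n^2}.
$$
The function $t\mapsto m(E_t^*)$ is non-increasing and bounded by $1$, so the claim
follows.

Apply the claim for $n=1,2,\dots$ in turn, starting with $\Theta_0=z$ and thereafter
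taking for $\Theta_0$ the previous $B$ multiplied by $z$. Listing the zeros as they
appear, we obtain a sequence $\Lambda$ that contains $0$ infinitely often. By (b),
\eqref{eq:traces} and \eqref{eq:overshoot},
$$
\int_0^1m(E_t^*)\dm t\leq\int_\T\varphi\dm\zeta=\int_0^1m(E_t)\dm t .
$$
As $m(E_t\setminus E_t^*)=0$, it follows that $m(E_t^*\setminus E_t)=0$ for almost all
$t$, and hence for all $t$ in some countable dense set $D\subset(0,1)$. Thus almost
every $\zeta$ lies outside $E_t^*$ for all $t\in D$ with $t>\varphi(\zeta)$. For such
$\zeta$ and every $\eps>0$, the function $|\eta-\zeta|^{-2}$ is integrable over
$\{\varphi>\varphi(\zeta)+\eps\}$. Applying the same argument to $1-\varphi$ gives (c).
\end{proof}

\end{document}
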